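# The cosmological constant problem beyond free fields: a nonperturbative bound on the vacuum energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cosmological constant problem is usually formulated with the zero point energy of free fields, in which bosons and fermions enter with opposite signs and a finite term is left undetermined. Here that formula is replaced by an inequality valid at any coupling.

In the first part, I consider unitary conformal field theories in four dimensions deformed by an operator of dimension $\Delta<2$. Their vacuum energy is calculable. If the theory is gapped and its form factors have the standard analytic properties, I show that
$$\rho_{vac}\le-\frac{1}{64\pi\Delta(1+\eta)^2}\sum_i N_i m_i^4 .$$
The sum runs over stable particles of any spin, $N_i$ counts their states, and $\eta$ measures their couplings to states below the pair threshold. Bosons and fermions add up, so no cancellation is possible. Supersymmetric QCD shows that the limit $\Delta=2$ cannot be raised. A subtracted form of the inequality holds without restriction on $\Delta$. In the second part, the vacuum energy is bounded by the density of cold matter, and the backreaction of the interacting fields on a flat Friedman universe is shown to be unable to screen a positive effective cosmological constant.

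**Keywords:** Cosmological Constant Problem, Vacuum Energy, Unitarity Bounds, Form Factors, Naturalness, Semiclassical Gravity.

# 1 Introduction

How much does empty space weigh? Quantum theory assigns it an energy, and general relativity requires that energy to gravitate. Pauli (1971) noticed that bosons and fermions contribute with opposite signs, and wrote the conditions for them to cancel. Supersymmetry realizes such a cancellation (Zumino 1975), and the search for other spectra which do so continues (Visser 2019), (Cherkas and Kalashnikov 2026).

The problem has recently been reviewed by Scali (2025), following (Martin 2012). The vacuum energy found there exceeds the observed one by 56 orders of magnitude. The review also points out the limits of the computation: the fields are free, the background is flat and fixed, and the result is defined up to a finite reparametrization. One may therefore wonder whether a strongly interacting theory could have heavy particles and almost no vacuum energy.

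Little is known about this beyond perturbation theory. Exact values are available for integrable models in two dimensions (Zamolodchikov 1990), (Fateev 1994). LeClair (2024) recovered such values from the form factors of the stress tensor and proposed an extension of his prescription to four dimensions. Holdom (2009) considered soft nonlocal deformations with a mass gap and no vacuum energy. Unitarity and analyticity have been used to bound central charges in terms of the particle content (Karateev, Kuhn and Penedones 2020), (Karateev et al. 2022). To my knowledge, no such bound has been given for the vacuum energy.

The aim of this work is to derive one. The analytic technique is due to Meiman (1963) and Okubo (1971). Its closest earlier use known to me is in (Caprini 2018), where the scalar form factor of the pion constrains the quark masses. What is new here is the inequality for the vacuum energy, with a coefficient independent of spin and statistics, and the determination of the range in which it holds.

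Three main sections follow. The first identifies the theories whose vacuum energy is calculable and expresses it as a spectral integral. The second bounds this integral in terms of the particle masses. The third turns to states other than the vacuum and to a dynamical background.

# 2 The vacuum energy of interacting fields

This section fixes the setting and derives a sum rule. Its content is standard, and the resources are (Novikov et al. 1981), (Adler 1982) and (Delfino, Simonetti and Cardy 1996). I use natural units and the mostly plus signature, and write $\Theta\equiv-T^\mu{}_\mu$.

## 2.1 Free fields and calculable theories

For free fields the renormalized vacuum energy is (Scali 2025, Eq. (4.8))

$$\rho_{vac}^{ren}=\sum_i n_i\frac{m_i^4}{64\pi^2}\ln\frac{m_i^2}{4\pi\mu^2}+\text{(finite reparam.)},\tag{2.1}$$

where $n_i=\pm N_i$ is the number of states of the species $i$, taken negative for fermions. The last term is itself of order $m^4$. Hence Eq. (2.1) fixes neither the sign nor the size of the result.

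There are interacting theories without this ambiguity. Take a unitary conformal field theory (CFT), with Hamiltonian $H_0$ and zero vacuum energy, and deform it with a hermitian scalar primary $\mathcal O$ of dimension $\Delta$,

$$H(g)=H_0+g\int d^3x\,\mathcal O(x),\qquad \Theta=y\,g\,\mathcal O,\qquad y\equiv4-\Delta .\tag{2.2}$$

I assume that the deformed theory exists and has a stable vacuum.

At order $g^l$, a counterterm multiplying an operator of dimension $\Delta'$ can arise only if $ly+\Delta'\le4$. If $\Delta<2$, then $y>2$, and this leaves $l\le1$. The terms with $l=1$ are fixed by the definition of $\mathcal O$ as a scaling operator, with vanishing expectation value in the CFT. The term with $l=0$ is the bare cosmological constant $\Lambda$, which does not depend on $g$. The same counting excludes any $g$-dependent coupling to the curvature.

I call a theory *calculable* if it is of the form (2.2) with $\Delta<2$. Unitarity requires $\Delta\ge1$. Such operators exist in interacting four-dimensional CFTs: the gauge singlet scalars of the gauge-Yukawa fixed points of (Litim and Sannino 2014) have dimension close to one.

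In a calculable theory $g$ is the only scale. Therefore, for $g>0$,

$$\rho_{vac}(g)=-C\,g^{4/y},\qquad \Lambda_{eff}=\Lambda+8\pi G\rho_{vac},\tag{2.3}$$

and no renormalization choice can change $C$. Using the CFT vacuum as a trial state gives $C\ge0$. The question is whether $|\rho_{vac}|$ can be small in units of the physical masses.

## 2.2 A sum rule

Let the theory have a mass gap, and let $\sigma(s)\ge0$ be the Källén-Lehmann density of $\Theta$. Second order perturbation theory in a change of $g$ gives the exact relation

$$-y^2g^2\frac{d^2\rho_{vac}}{dg^2}=\int d^4x\,\langle\Theta(x)\Theta(0)\rangle_c=\int\frac{ds}{s}\,\sigma(s),\tag{2.4}$$

where the correlator is Euclidean and connected. The integral converges at large distance because of the gap, and at short distance because $2\Delta<4$. There is no contact term, since it would be a counterterm of order $g^2$.

By Eq. (2.3), the left-hand side equals $-4(4-y)\rho_{vac}$. Hence

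$$\rho_{vac}=-\frac{1}{4\Delta}\int\frac{ds}{s}\,\sigma(s).\tag{2.5}$$

To cover also the theories which are not calculable, define for $Q>0$ and an integer $k\ge0$

$$\chi_k(Q)\equiv\int\frac{ds}{s}\,w(s)^k\sigma(s),\qquad w(s)\equiv\frac{Q^2}{s+Q^2}.\tag{2.6}$$

The integral in Eq. (2.5) is $\chi_0$. Whenever $\sigma=O(s^2)$ at large $s$, as in asymptotically free or asymptotically conformal theories, $\chi_3$ is finite.

These quantities have a simple meaning. Let $\Pi(Q^2)$ be the correlator in momentum space, with a dispersion relation needing at most $k$ subtractions. Summing a geometric series under the integral, one finds

$$\chi_k(Q)=\Pi(0)-\sum_{l=0}^{k-1}\frac{(-Q^2)^l}{l!}\,\Pi^{(l)}(Q^2).\tag{2.7}$$

Thus $\chi_k$ is the part of $\Pi(0)$ which is left once the renormalization conditions are imposed at the scale $Q$. It does not depend on the counterterms.

# 3 From the particle masses to the vacuum energy

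This section contains the main result. Up to Eq. (3.11) the argument applies to any unitary, gapped theory in four dimensions, calculable or not. The resources are (Barton 1965) for the analytic properties of form factors, (Karateev 2020) for those of the stress tensor, and (Okubo 1971), (Boyd, Grinstein and Lebed 1997) for the method.

## 3.1 Form factors

Consider any finite set of multiplets of stable particles, elementary or composite. The multiplet $i$ has mass $m_i$ and $N_i$ states, labelled by $\alpha$. The count includes spin, internal indices and antiparticles.

Boost two such states from rest along the same axis, to momenta $p$ and $p'$. With the relativistic normalization, define the averaged form factor

$$F_i(t)\equiv\frac1{N_i}\sum_\alpha\langle p',\alpha|\Theta(0)|p,\alpha\rangle_c,\qquad t=-(p-p')^2 .\tag{3.1}$$

Since the integral of $T^{0\mu}$ is the four-momentum, $\langle p,\alpha|T^{\mu\nu}|p,\alpha\rangle_c=2p^\mu p^\nu$. Therefore

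$$F_i(0)=2m_i^2\tag{3.2}$$

for every spin and every interaction.

The average removes the kinematical complications of spin. In terms of the relative rapidity $\theta$ one has $t=-4m_i^2\sinh^2(\theta/2)$. Each matrix element is a combination of invariant form factors, with coefficients entire in $\theta$. A rotation by $\pi$ about a transverse axis reverses $\theta$ and permutes the terms of the sum. The sum is thus even in $\theta$, so it is single valued on the $t$-plane cut along the positive axis. Hermiticity makes it real for $t\le0$.

I assume the following standard properties.

**(H1) Analyticity.** $F_i$ is analytic in the plane cut along $[s_0,\infty)$, for some $s_0>0$, and is polynomially bounded at infinity. It extends continuously to both sides of the cut, except at finitely many points. These are either simple poles below $4m_i^2$, or singularities bounded by a power with exponent greater than $-1$.

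**(H2) Crossing.** Continued to $t=s+i0$ with $s>4m_i^2$, each term of Eq. (3.1) equals, up to a phase, the matrix element of $\Theta$ between the vacuum and the pair $\alpha\bar\alpha$ in its centre of mass frame. Here $\bar\alpha$ is the crossed label.

**(H3) Unitarity below the pair threshold.** For $s<4m_i^2$,

$$\mathrm{Im}\,F_i(s+i0)=\pi\sum_X\delta(s-M_X^2)\,\langle0|\Theta|X\rangle\,\mathcal A_i(X),\tag{3.3}$$

where $X$ runs over the scalar states and $\mathcal A_i(X)$ is the continued amplitude for $X\to i\,\bar i$, averaged as in Eq. (3.1).

Equation (3.3) is the usual discontinuity formula in the absence of anomalous thresholds. Loosely bound states, which have such thresholds, can simply be left out of the chosen set.

Define

$$\tau_i(s)\equiv\sum_X\delta(s-M_X^2)|\mathcal A_i(X)|^2,\qquad \eta^2\equiv\sum_i\frac{N_i}{32\pi}\int_0^{4m_i^2}\frac{ds}{s}\,\tau_i(s).\tag{3.4}$$

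The number $\eta$ depends only on scattering amplitudes, not on $\Theta$. It vanishes if no scalar state lies below the thresholds, and it is small at weak coupling and fixed mass ratios. For example, a scalar of mass $M<2m_i$ with cubic coupling $\gamma$ adds $N_i\gamma^2/(32\pi M^2)$ to $\eta^2$.

Two inequalities follow from Cauchy-Schwarz. Below threshold, (H3) gives

$$|\mathrm{Im}\,F_i|\le\pi\sqrt{\sigma\,\tau_i}.\tag{3.5}$$

Above threshold, (H2) shows that the squared matrix elements between the vacuum and a pair, summed over both labels, are at least $N_i|F_i|^2$. This sum is rotationally invariant. It enters $\sigma$ with the phase space $\beta_i/16\pi^2$, where $\beta_i=\sqrt{1-4m_i^2/s}$, and with a factor $1/2$ because each pair is counted twice. Different multiplets give orthogonal states, and all the remaining states contribute positively. Hence

$$\sigma(s)\ge\sum_{i:\,4m_i^2<s}\frac{N_i\,\beta_i}{32\pi^2}\,|F_i(s)|^2 .\tag{3.6}$$

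## 3.2 A single multiplet

Equation (3.2) fixes $F_i$ at the origin, whereas Eq. (3.6) involves it on the cut. Analyticity connects the two.

Drop the index $i$, and map the plane cut from $4m^2$ onto the unit disc,

$$z(s)=\frac{2m-\sqrt{4m^2-s}}{2m+\sqrt{4m^2-s}},\qquad s=\frac{16m^2z}{(1+z)^2},\qquad b\equiv-z(-Q^2)\in(0,1).\tag{3.7}$$

The origin goes to $z=0$, the threshold to $z=1$, and infinity to $z=-1$. Singularities below threshold lie on the segment $(0,1)$. Substitution gives

$$w=\frac{b\,(1+z)^2}{(z+b)(1+bz)} .$$

On the circle $z=e^{i\varphi}$, $0<\varphi<\pi$, one has $s=4m^2/\cos^2(\varphi/2)$ and $\beta=\sin(\varphi/2)$. Therefore

$$\beta\,\frac{ds}{s}=\frac{|1-z|^2}{2|1+z|}\,d\varphi,\qquad w=b\,\frac{|1+z|^2}{|1+bz|^2}.$$

This suggests defining

$$\Phi(z)\equiv\frac{(1-z)(1+z)^{k-1/2}}{(1+bz)^k}\,F(s(z)),\qquad \Phi(0)=2m^2 .$$

The prefactor is analytic in the disc. Let an overline denote the average over the circle. Since $|F|$ is the same on the two sides of the cut,

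$$\int_{4m^2}^\infty\frac{ds}{s}\,w^k\beta\,|F|^2=\frac{\pi}{2}\,b^k\,\overline{|\Phi|^2}\ \ge\ \frac{\pi}{2}\,b^k\,\big|\overline{\Phi}\big|^2 .\tag{3.8}$$

I assume $\chi_k<\infty$, since otherwise there is nothing to prove. Then $\Phi$ is square integrable on the circle.

Now apply Cauchy's theorem to $\Phi(z)/z$, on the disc slit along the singularities below threshold. By (H1), small arcs around the integrable singularities do not contribute, and simple poles appear as delta functions in $\mathrm{Im}\,F$.

Only $z=-1$ needs care, because $\Phi$ may grow there as a power. Multiply $\Phi$ by $[(1+z)/(1+z+\epsilon)]^n$, with $n$ large enough that the product vanishes at that point. This factor has modulus at most one in the closed disc, and tends to one uniformly on $[0,1]$ as $\epsilon\to0$. On the circle it can be removed by dominated convergence.

Using $dz/z=(1+z)(1-z)^{-1}ds/s$, the result is

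$$2m^2-\overline{\Phi}=\frac1\pi\int_0^{4m^2}\frac{ds}{s}\,W\,\mathrm{Im}\,F(s+i0),\qquad W\equiv\frac{(1+z)^{k+1/2}}{(1+bz)^k}.\tag{3.9}$$

On the segment $0<z<1$ the weight satisfies

$$\frac{b^kW^2}{w^k}=(1+z)\left(\frac{z+b}{1+bz}\right)^k\le2 .$$

Insert Eq. (3.5) in Eq. (3.9), and apply Cauchy-Schwarz to the product of $\sqrt{w^k\sigma}$ and $W\sqrt{\tau/w^k}$. This gives

$$b^k\,\big|2m^2-\overline{\Phi}\big|^2\le2\,\chi_k(Q)\int_0^{4m^2}\frac{ds}{s}\,\tau(s).\tag{3.10}$$

## 3.3 The bound

Restore the index $i$, and introduce two vectors with components

$$u_i=\sqrt{\frac{N_ib_i^k}{64\pi}}\;\overline{\Phi_i},\qquad v_i=\sqrt{\frac{N_ib_i^k}{64\pi}}\;2m_i^2 .$$

Equations (3.6) and (3.8) give $|u|^2\le\chi_k$. Equations (3.10) and (3.4) give $|v-u|^2\le\eta^2\chi_k$. By the triangle inequality, $|v|\le(1+\eta)\sqrt{\chi_k}$.

*Therefore, in a unitary gapped theory, for any set of multiplets obeying (H1)-(H3) and for all $k$ and $Q$,*

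$$\chi_k(Q)\ \ge\ \frac{1}{16\pi(1+\eta)^2}\sum_iN_i\,b_i^k\,m_i^4,\qquad b_i=\frac{\sqrt{Q^2+4m_i^2}-2m_i}{\sqrt{Q^2+4m_i^2}+2m_i}.\tag{3.11}$$

*If the theory is calculable, setting $k=0$ and using Eq. (2.5),*

$$\boxed{\ \rho_{vac}\ \le\ -\frac{1}{64\pi\Delta\,(1+\eta)^2}\sum_iN_i\,m_i^4\ }\tag{3.12}$$

This is the nonperturbative counterpart of Eq. (2.1). The logarithm is replaced by $-\pi/[\Delta(1+\eta)^2]$ and the finite reparametrization has disappeared. The signed multiplicities have become positive, so adding bosons to fermions can never produce a cancellation.

There is also a version which needs no information on the couplings. The lightest multiplet, of mass $m$, has no continuum below $4m^2$. The only singularities of its form factor there are poles at the masses $M_a<2m$ of scalar singlets.

Let $z_a=z(M_a^2)$, and multiply $\Phi$ by $\prod_a(z_a-z)/(1-z_az)$. This product removes the poles and has modulus one on the circle. By the argument leading to Eq. (3.9), the new function has average $2m^2\prod_az_a$. Equations (3.6) and (3.8) then give, without using (H3),

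$$\rho_{vac}\ \le\ -\frac{N\,m^4}{64\pi\Delta}\prod_a\left(\frac{2m-\sqrt{4m^2-M_a^2}}{2m+\sqrt{4m^2-M_a^2}}\right)^2 .\tag{3.13}$$

The right-hand side involves only $\Delta$ and the spectrum below $2m$.

## 3.4 Discussion

Let me first spell out the consequence for cosmology, taking $10^{-47}\,\mathrm{GeV}^4$ for the observed vacuum energy. If $|\rho_{vac}|$ is not to exceed this value, Eq. (3.12) requires every particle in the sum to satisfy

$$m_i\le8\,(1+\eta)^{1/2}\ \mathrm{meV}.$$

Heavier particles require a cancellation against $\Lambda$. Since $\Lambda$ is independent of $g$ while $\rho_{vac}\propto m^4$, the cancellation survives only for

$$\frac{|\delta m^4|}{m^4}\le256\pi(1+\eta)^2\,\frac{10^{-47}\,\mathrm{GeV}^4}{\sum_iN_im_i^4}.\tag{3.14}$$

For one Dirac fermion with the electron mass, this is about $3\times10^{-32}(1+\eta)^2$. The fine-tuning is thus not an artifact of free fields or of a subtraction scheme.

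A second point is the relation with Eq. (2.1). For $\Delta\ge2$, the scaling argument gives $\rho_{vac}=-\Pi(0)/4\Delta$ up to a polynomial in $g$. By Eq. (2.7), this is $-\chi_k(Q)/4\Delta$ plus terms fixed by renormalization conditions.

A free scalar has $\Delta=2$ and $\sigma=m^4\beta/8\pi^2$. A free Dirac fermion has $\Delta=3$ and $\sigma=m^2s\beta^3/8\pi^2$. Both saturate Eq. (3.6). For $Q\gg m$, up to terms of order $m^4$, one finds respectively

$$-\frac{\chi_1}{8}\simeq\frac{m^4}{64\pi^2}\ln\frac{m^2}{Q^2},\qquad -\frac{\chi_2}{12}\simeq-\frac{m^2Q^2}{96\pi^2}-\frac{4m^4}{64\pi^2}\ln\frac{m^2}{Q^2}.\tag{3.15}$$

These are the logarithms of Eq. (2.1). The opposite sign of the fermion appears only in a correction to a larger term, which has the same sign as for bosons.

Third, the condition $\Delta<2$ cannot be relaxed, given the accepted description of the conformal window of supersymmetric QCD (Seiberg 1995). For $3N_c/2<N_f<3N_c$, the mesons of the fixed point have dimension $3-3N_c/N_f$. A supersymmetric quark mass is therefore a deformation with

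$$\Delta=4-\frac{3N_c}{N_f},\tag{3.16}$$

which approaches 2 from above as $N_f/N_c\to3/2$. The deformed theory flows to pure supersymmetric Yang-Mills theory. It has massive particles and unbroken supersymmetry, so its vacuum energy is exactly zero. Exact cancellations thus occur arbitrarily close to $\Delta=2$ from above, and never below.

The numerical constant is also the best allowed by (H1) and Eqs. (3.2) and (3.6). For $\eta=0$, equality in Eq. (3.8) is attained by $\Phi=2m^2$. I do not claim that an actual theory has this form factor.

Finally, the method can be tested against exact results in two dimensions, where calculable means $\Delta<1$. There the sum rule reads $\rho_{vac}=-\chi_0/2\Delta$, and Eq. (3.6) becomes $\sigma\ge N|F|^2/(4\pi s\beta)$. Repeating the argument with $\Phi=(1+z)^{1/2}F$ gives, when there are no singularities below threshold,

$$\rho_{vac}\le-\frac{Nm^2}{16\Delta}.$$

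The thermally deformed three-state Potts model has $\Delta=4/5$, $N=2$ and no such singularities. The bound is $-0.156\,m^2$, and the exact value is $-m^2/(2\sqrt3)\simeq-0.289\,m^2$ (Zamolodchikov 1990).

The Ising model in a magnetic field has $\Delta=1/8$ and $\rho_{vac}\simeq-0.062\,m^2$ (Fateev 1994). Its form factor has three poles below threshold, and ignoring them would give the false bound $-m^2/2$. So the dependence on the states below threshold cannot be dropped.

# 4 Matter and a dynamical background

This section moves away from the Minkowski vacuum. The theory is calculable, but neither a gap nor (H1)-(H3) is needed. The only tool is the variational principle. It applies because, by Sec. 2.1, the Hamiltonian is linear in $g$ even after renormalization. The resources for the gravitational part are (Brown and Cassidy 1977) and (Pinamonti and Siemssen 2015).

## 4.1 Cold matter

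Equation (3.12) says nothing about large composite objects. These can be used in a different way if $\mathcal O$ is odd under a symmetry of the CFT, so that $\rho_{vac}(xg)=|x|^{4/y}\rho_{vac}(g)$ for all real $x$.

Consider a homogeneous state with energy density $\varepsilon$ and pressure $P$, both measured from the vacuum. By Eq. (2.2),

$$y\,g\langle\mathcal O\rangle=4\rho_{vac}+\varepsilon-3P .$$

Using this state as a trial state for $H(xg)$ gives

$$\rho_{vac}+\varepsilon+\frac{x-1}{y}\,(4\rho_{vac}+\varepsilon-3P)\ \ge\ |x|^{4/y}\rho_{vac}.\tag{4.1}$$

With the choice $x=1-2y$, this becomes

$$\left[7+(2y-1)^{4/y}\right]|\rho_{vac}|\ge\varepsilon-6P .$$

For $2\le y\le3$ one has $2y-1<10^{y/4}$. Indeed, the right-hand side is convex, and its tangent at $y=2.4$ exceeds $2y-1$ at both ends of the interval. *Hence every homogeneous state obeys*

$$|\rho_{vac}|\ \ge\ \frac{\varepsilon-6P}{17}.\tag{4.2}$$

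The magnitude of the vacuum energy is at least one seventeenth of the density of any pressureless matter the theory supports. If the theory allows cold matter at nuclear density, $\varepsilon\simeq10^{-3}\,\mathrm{GeV}^4$, then $|\rho_{vac}|$ exceeds the observed value by more than 42 orders of magnitude.

## 4.2 Backreaction

Now drop the symmetry assumption. Place the theory on a spatially flat Friedman universe, with scale factor $a$ and Hubble rate $H$, in any homogeneous and isotropic state of finite energy density.

By Weyl covariance, the evolution in conformal time is that of the flat theory (2.2) with coupling $ga^y$. Let $h_0$ be the Hamiltonian density of the CFT. The physical energy density is $\rho_m+\rho_A$, where

$$a^4\rho_m=\langle h_0\rangle+g\,a^y\langle\mathcal O\rangle\tag{4.3}$$

and $\rho_A$ is the state independent contribution of the trace anomaly.

I fix the $R^2$ counterterm so that the higher derivative terms cancel, as in (Pinamonti and Siemssen 2015). Then $\rho_A=\kappa H^4$, where $\kappa$ is proportional to the Euler anomaly and is positive in a unitary CFT (Hofman and Maldacena 2008). The semiclassical Friedman equation reads

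$$3H^2-8\pi G\kappa H^4=\Lambda+8\pi G\rho_m .\tag{4.4}$$

At each time, the right-hand side of Eq. (4.3) is at least the ground state energy density at coupling $ga^y$. By Eq. (2.3), the latter is $a^4\rho_{vac}$. Hence $\rho_m\ge\rho_{vac}$.

Moreover, the energy changes only through the explicit time dependence of the coupling:

$$\frac{d}{dt}(a^4\rho_m)=yH\,g\,a^y\langle\mathcal O\rangle=yH\left(a^4\rho_m-\langle h_0\rangle\right).\tag{4.5}$$

Since $\langle h_0\rangle\ge0$, the product $a^{4-y}\rho_m=a^\Delta\rho_m$ cannot increase while the universe expands. *Every solution expanding from a time $t_0$ onward therefore satisfies, as long as it exists,*

$$\Lambda_{eff}\ \le\ 3H^2-8\pi G\kappa H^4\ \le\ \Lambda+8\pi G\,\rho_m(t_0)\left(\frac{a(t_0)}{a(t)}\right)^{\Delta}.\tag{4.6}$$

No expansion in the couplings, in the curvature or in the backreaction has been made.

The first inequality does not require expansion. If $\Lambda_{eff}>0$, it gives $H^2\ge\Lambda_{eff}/3$ at all times, as Wald (1983) found for classical matter obeying energy conditions. Neither particle creation nor the choice of the state can screen a positive effective cosmological constant.

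The second inequality shows that $H$ can tend to a nonzero limit with $8\pi G\kappa H^2<3$ only if $\Lambda>0$. The fields by themselves cannot supply a lasting dark energy at low curvature.

# 5 Perspectives and conclusions

For calculable theories, the question raised in the introduction has a negative answer. By Eq. (3.12), stable particles of every spin force a negative vacuum energy of at least the order of their masses to the fourth power, reduced only by the explicit factor $(1+\eta)^{-2}$. A dynamical background does not screen a positive total.

The derivation has the status usual in dispersion theory. The existence of the theory and properties (H1)-(H3) are assumed, and the inequalities follow from them without approximation. The bare constant $\Lambda$ remains free, so the result sharpens the cosmological constant problem and does not solve it.

The standard model is not covered. Its one dimensionful parameter multiplies an operator of dimension close to two, it contains a massless photon, and its heaviest particles are unstable. I therefore give no new value for its vacuum energy. The bound applies instead to any gapped calculable sector, including strongly coupled ones. For gapped theories with $\Delta\ge2$, only the subtracted inequality (3.11) remains, and the example of Eq. (3.16) shows that it cannot be turned into a general bound on $\rho_{vac}$ itself.

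Three questions are left open. The first is whether the dependence on light scalar singlets can be removed from Eq. (3.13), leaving a bound in terms of the gap alone. An absolute bound on $\eta$ for the lightest multiplet would suffice. The second is the extension to several deformations of different dimensions, for which Eq. (2.5) no longer holds. The third concerns the window $\Lambda_{eff}<0<\Lambda$, where Eq. (4.6) does not exclude a long lived state of small curvature.

## References

Adler S L (1982) Einstein gravity as a symmetry-breaking effect in quantum field theory. Reviews of Modern Physics, 54:729.

Barton G (1965) Introduction to Dispersion Techniques in Field Theory. Benjamin.

Boyd C G, Grinstein B, Lebed R F (1997) Precision corrections to dispersive bounds on form factors. Physical Review D, 56:6895.

Brown L S, Cassidy J P (1977) Stress tensors and their trace anomalies in conformally flat space-time. Physical Review D, 16:1712.

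Caprini I (2018) Model-independent constraint on the pion scalar form factor and light quark masses. arXiv:1803.04150.

Cherkas S L, Kalashnikov V L (2026) Pauli sum rules after Higgs boson discovery. arXiv:2612.43574.

Delfino G, Simonetti P, Cardy J L (1996) Asymptotic factorisation of form factors in two-dimensional quantum field theory. Physics Letters B, 387:327.

Fateev V A (1994) The exact relations between the coupling constants and the masses of particles for the integrable perturbed conformal field theories. Physics Letters B, 324:45.

Hofman D M, Maldacena J (2008) Conformal collider physics: energy and charge correlations. Journal of High Energy Physics, 05:012.

Holdom B (2009) Mass gap without vacuum energy. arXiv:0907.0009.

Karateev D (2020) Two-point functions and bootstrap applications in quantum field theories. arXiv:2012.08538.

Karateev D, Kuhn S, Penedones J (2020) Bootstrapping massive quantum field theories. arXiv:1912.08940.

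Karateev D, Marucha J, Penedones J, Sahoo B (2022) Bootstrapping the a-anomaly in 4d QFTs. Journal of High Energy Physics, 12:136.

LeClair A (2024) Vacuum energy density from the form factor bootstrap. arXiv:2407.10692.

Litim D F, Sannino F (2014) Asymptotic safety guaranteed. Journal of High Energy Physics, 12:178.

Martin J (2012) Everything you always wanted to know about the cosmological constant problem (but were afraid to ask). Comptes Rendus Physique, 13:566.

Meiman N N (1963) Analytic expressions for upper limits of coupling constants in quantum field theory. Soviet Physics JETP, 17:830.

Novikov V A, Shifman M A, Vainshtein A I, Zakharov V I (1981) Are all hadrons alike? Nuclear Physics B, 191:301.

Okubo S (1971) Exact bounds for $K_{l3}$ decay parameters. Physical Review D, 3:2807.

Pauli W (1971) Pauli Lectures on Physics, vol. 6: Selected Topics in Field Quantization. MIT Press.

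Pinamonti N, Siemssen D (2015) Global existence of solutions of the semiclassical Einstein equation for cosmological spacetimes. Communications in Mathematical Physics, 334:171.

Scali F (2025) The cosmological constant problem: from Newtonian cosmology to the greatest puzzle of modern theoretical cosmology. arXiv preprint, April 2025.

Seiberg N (1995) Electric-magnetic duality in supersymmetric non-Abelian gauge theories. Nuclear Physics B, 435:129.

Visser M (2019) The Pauli sum rules imply BSM physics. Physics Letters B, 791:43.

Wald R M (1983) Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant. Physical Review D, 28:2118.

Zamolodchikov Al B (1990) Thermodynamic Bethe ansatz in relativistic models: scaling 3-state Potts and Lee-Yang models. Nuclear Physics B, 342:695.

Zumino B (1975) Supersymmetry and the vacuum. Nuclear Physics B, 89:535.

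**Names Index:** Meiman Naum, Okubo Susumu, Pauli Wolfgang, Seiberg Nathan

**Subject Index:** Backreaction, Conformal field theory, Cosmological constant, Fine-tuning, Form factors, Sum rules, Supersymmetry, Unitarity, Vacuum energy.
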